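\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\def\PP{{\mathbb P}}
\def\Fq{{\mathbb F}_q}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\a{\alpha}
\def\b{\beta}
\newcommand{\Ext}[1]{{\textstyle\bigwedge}^{#1}}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extremal Linear Sections of Grassmann Varieties]{Close Subspaces, Extremal Linear Sections of Grassmann Varieties, and Minimum Weight Subcodes of Grassmann and Schubert Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the linear sections of a Grassmann variety, or of any of its Schubert varieties, that have the largest number of rational points for their codimension. There is no restriction on the finite field, the variety or the codimension. Every such section is a reduced union of Schubert varieties whose linear span is as small as their types permit. The components can be defined by a common flag in Grassmannians of lines, but not always in Grassmannians of planes. Equivalently, we describe all the subcodes that attain a higher weight of a Grassmann or Schubert code. The proofs rest on a structure theorem for subspaces of exterior powers, valid over any field, which allows one to reverse the operation of shifting.
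\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $F$, a vector space $V$ of dimension $m$ over $F$, and an integer $\ell$ with $1\le \ell<m$. A subspace $E$ of $\Ext{\ell}V$ cuts out a linear section $X(E):=\PP(E)\cap G_{\ell,m}$ of the Grassmann variety, whose points correspond to the decomposable vectors in $E$. When $F=\Fq$, let $g(E)$ be the number of rational points of $X(E)$, and call $E$ \emph{extremal} if no subspace of the same dimension has more. The values of $g$ on extremal subspaces give the higher weights $d_r$ of the Grassmann code $C(\ell,m)$, and the extremal subspaces themselves correspond to the subcodes that attain these weights. The question addressed here is: which subspaces are extremal? We ask it also with a Schubert variety in place of $G_{\ell,m}$, that is, for the Schubert codes of Ghorpade and Lachaud \cite{GL}.

Answers are known at the two ends of the range of dimensions. Nogin \cite{N} proved that the extremal hyperplanes are those defined by decomposable vectors. If $\dim E\le\max\{\ell,m-\ell\}+1$, then $E$ is extremal exactly when all its nonzero elements are decomposable, and Ghorpade, Patil and Pillai \cite{GPP} showed that such subspaces belong to two explicit families, which they named close subspaces. For Schubert codes, even the case of hyperplanes took a long time. The minimum distance was found by Xiang \cite{X}. A description of the minimum weight codewords was conjectured by Ghorpade and Singh \cite[Conj.~5.6]{GS}, proved for large $q$ by Datta, Dutta and Johnsen \cite{DDJ}, and recently proved for all $q$ by Khaneja and Singh \cite{KS}.

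For the dimensions in between, the natural candidates are the \emph{Schubert unions} of Hansen, Johnsen and Ranestad \cite{HJR}, that is, unions of Schubert varieties for one fixed flag. They are indexed by the order ideals $I$ of the poset $I(\ell,m)$ of increasing $\ell$-tuples in $\{1,\dots,m\}$. The union indexed by $I$ spans a subspace of dimension $|I|$, and its number of rational points is
$$
w(I):=\sum_{\a\in I}q^{\delta(\a)},\quad\text{where}\quad \delta(\a):=\sum_{i=1}^{\ell}(\a_i-i).
$$
It was conjectured in \cite[Conj.~5.4]{HJR} that
\begin{equation}
\label{HJRbound}
g(E)\le\max\{w(I): I\text{ an order ideal with } |I|=\dim E\},
\end{equation}
and this was proved for $\ell=2$ by Ghorpade, Johnsen, Patil and Pillai \cite{GJPP}. As we shall see, \eqref{HJRbound} follows from a short shifting argument. Shifting has recently been developed for vector spaces and alternating multilinear forms in \cite{Shift}, and we claim no priority for the inequality. However, shifting replaces a section by a degeneration of it, and so it does not by itself identify the extremal sections. For example, every hyperplane section of $G_{\ell,m}$, even a smooth one, degenerates to the Schubert divisor. Our subject is the case of equality.

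The main result is as follows. Given an order ideal $I$, choose for each maximal element $\a$ of $I$ a Schubert variety $Y_\a$ of type $\a$ defined over $F$, each with a flag of its own. The span $E$ of these varieties always has dimension at least $|I|$. Extending the terminology of \cite{GPP}, we call $E$ \emph{close of type} $I$ if its dimension is exactly $|I|$. We prove in Theorem \ref{main} that for all $\ell$, $m$ and $q$, and in every dimension,
\begin{equation}
\label{intro:main}
E\text{ is extremal}\iff E\text{ is close, of a type attaining the maximum in \eqref{HJRbound}}.
\end{equation}
In this case $X(E)$ is, even as a scheme, the reduced union of the $Y_\a$. The same holds inside any Schubert variety or Schubert union. We also prove that the annihilator of a close subspace is close. This yields a description of all subcodes attaining $d_r$, and shows that for Grassmann codes they are generated by minimum weight codewords. For Schubert codes, the case $r=1$ recovers the theorem of Khaneja and Singh.

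One might expect every extremal section to be a Schubert union. We give a combinatorial criterion for all close subspaces of a given type to come from a single flag. It shows that the expectation is correct for $\ell=2$, where it leads to an enumeration of the subcodes attaining each $d_r$, and that it is false for $\ell=3$ and all large $m$. Thus the independent flags in \eqref{intro:main} cannot be dispensed with.

Sections \ref{sec:close}, \ref{sec:structure} and \ref{sec:duality} are multilinear algebra over an arbitrary field. The central step is a local-to-global principle for linear maps on the span of a Schubert variety (Proposition \ref{inner}). Finite fields enter in Section \ref{sec:codes}.

\section{Compressions and Close Subspaces}
\label{sec:close}

We identify elements of $I(\ell,m)$ with subsets of $\{1,\dots,m\}$, and write $\b\le\a$ if $\b_i\le\a_i$ for all $i$. Equivalently, $|\b\cap[1,j]|\ge|\a\cap[1,j]|$ for all $j$. The join of two tuples corresponds to the minimum of their counting functions $j\mapsto|\b\cap[1,j]|$. An \emph{ideal} is a subset of $I(\ell,m)$ that is closed downwards or, what is the same, closed under replacing an entry by a smaller integer not already present. Put $\nabla(\a):=\{\b:\b\le\a\}$. Fix a basis $e_1,\dots,e_m$ of $V$, and for an ideal $I$ let
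$$
E_I:=\vspan\{e_\a:\a\in I\},\quad\text{where}\quad e_\a:=e_{\a_1}\wedge\dots\wedge e_{\a_\ell}.
$$
This space depends only on the complete flag defined by the basis. Its images under $\GL(V)$ are called its \emph{translates}. A translate of $E_{\nabla(\a)}$ is called a \emph{Schubert space of type} $\a$. It has the form
$$
P=A_1\wedge\dots\wedge A_\ell:=\vspan\{a_1\wedge\dots\wedge a_\ell: a_i\in A_i\},
$$
where $A_1\subset\dots\subset A_\ell$ are subspaces of $V$ with $\dim A_i=\a_i$. Decomposable vectors are understood to be nonzero. In degree $0$, we regard $F$ as a Schubert space and the nonzero scalars as decomposable.

We view $X(E)$ as a variety over an algebraic closure $\overline F$. The following facts are standard (see \cite[Sec.~2]{HJR}). For $P$ as above, $X(P)$ is the Schubert variety of all $W$ with $\dim W\cap A_i\ge i$ for all $i$; it is irreducible and spans $P$. For an ideal $I$, the variety $X(E_I)$ is the union of the $X(E_{\nabla(\a)})$ with $\a\in I$, and it is the disjoint union of the Schubert cells indexed by $I$, which are affine spaces of dimensions $\delta(\a)$.

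Throughout the paper, $h$ denotes a nonzero linear form on $V$, $H$ its kernel, and $e$ a vector with $h(e)=1$. Let $\iota_h$ be contraction with $h$, so that $\iota_h(\theta_0+e\wedge\omega)=\omega$ for $\theta_0,\omega$ in the exterior algebra of $H$. The \emph{compression} $\sigma=\sigma_{h,e}$ of a subspace $E$ of $\Ext{\ell}V$ is
$$
\sigma E:=\bigl(E\cap\Ext{\ell}H\bigr)\oplus\bigl(e\wedge\iota_hE\bigr).
$$
It preserves dimensions and inclusions, commutes with extension of scalars, and satisfies $\sigma\sigma E=\sigma E$. For $v\in H$, let $u_v\in\GL(V)$ be the map that fixes $H$ pointwise and sends $e$ to $e+v$. Then $u_v\theta=\theta+v\wedge\iota_h\theta$ for $\theta\in\Ext{\ell}V$, and so $\sigma(u_vE)=\sigma E$.

\begin{lemma}
\label{terminate}
Any subspace $E$ of $\Ext{\ell}V$ can be carried to $E_I$, for some ideal $I$, by finitely many compressions, each of which fixes $E_K$ for every ideal $K$.
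\end{lemma}

\begin{proof}
Let $e_1^*,\dots,e_m^*$ be the dual basis. The compression $\sigma_{e_i^*,e_i}$ makes a subspace homogeneous for the degree in $e_i$, and preserves homogeneity in each of the other basis vectors. Applying it for $i=1,\dots,m$, we may assume that $E$ is spanned by monomials $e_\a$. For $i<j$, write
$$
E=R_0\oplus(e_i\wedge R_1)\oplus(e_j\wedge R_2)\oplus(e_i\wedge e_j\wedge R_3),
$$
where the $R_t$ are spanned by monomials in the remaining basis vectors. With $h=e_i^*+e_j^*$ and $e=e_i$, we have
$$
E\cap\Ext{\ell}H=R_0\oplus(e_j-e_i)\wedge(R_1\cap R_2),\qquad \iota_hE=(R_1+R_2)\oplus(e_j-e_i)\wedge R_3 .
$$
So $\sigma$ replaces $R_1$ by $R_1+R_2$ and $R_2$ by $R_1\cap R_2$. It fixes $E$ if $R_2\subseteq R_1$, and otherwise it lowers the sum of $\delta(\a)$ over the monomials in $E$. After finitely many such steps, $R_2\subseteq R_1$ holds for all $i<j$, which means that the monomials are indexed by an ideal. All the compressions used fix every $E_K$.
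\end{proof}

\begin{lemma}
\label{schubert}
Let $I$ be an ideal and $\sigma=\sigma_{h,e}$.
\begin{enumerate}
\item[{\rm (i)}] If $E$ is a translate of $E_I$, then $\sigma E=u_vE$ for some $v\in H$. Moreover, $\sigma E$ is spanned by the monomials indexed by $I$ in an ordered basis that consists of $e$, in some position, and a basis of $H$.
\item[{\rm (ii)}] If $P$ is a Schubert space, then $\iota_hP$ is zero or a Schubert space in $\Ext{\ell-1}H$.
\item[{\rm (iii)}] If $E_I$ contains a Schubert space of type $\a$, then $\a\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be spanned by the monomials indexed by $I$ in a basis $v_1,\dots,v_m$, and let $i$ be least with $h(v_i)\ne0$. Scale $v_i$ so that $h(v_i)=1$, and replace $v_j$ by $v_j-h(v_j)v_i$ for $j>i$. This does not change the flag, and now $v_j\in H$ for $j\ne i$. With $v:=e-v_i$, the space $u_vE$ has the stated form. Hence $u_vE=\sigma(u_vE)=\sigma E$.

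(ii) Let $P$ have type $\a$. In the basis given by (i), $\iota_hP=\iota_h\sigma P$ is spanned by the monomials indexed by the sets $\b\setminus\{i\}$ with $i\in\b\le\a$. Among the $(\ell-1)$-subsets of $\{1,\dots,m\}\setminus\{i\}$, these sets are defined by lower bounds on the counting function. So they form an ideal closed under joins, which is empty or has a greatest element.

(iii) Let $A_1\wedge\dots\wedge A_\ell\subseteq E_I$ have type $\a$. Extend scalars to $\overline F$ and put $V_j:=\vspan\{e_1,\dots,e_j\}$. Choose successively $a_j\in A_j$ outside the spaces $V_{\a_i-1}+\vspan\{a_i,\dots,a_{j-1}\}$ for $1\le i\le j$. This is possible because each of them has dimension less than $\a_j$. Then $W:=\vspan\{a_1,\dots,a_\ell\}$ is a point of $X(E_I)$ with $\dim W\cap V_{\a_i-1}<i$ for all $i$. The Schubert cell containing $W$ therefore has an index $\b\in I$ with $\b\ge\a$.
\end{proof}

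\begin{corollary}
\label{lowerbound}
Let $I$ be an ideal, and suppose that $E$ contains a Schubert space $P_\a$ of type $\a$ for each maximal element $\a$ of $I$. If compressions carry $E$ to $E_J$ for an ideal $J$, then $I\subseteq J$. In particular, $\dim E\ge|I|$.
\end{corollary}

\begin{proof}
By Lemma \ref{schubert}(i), $E_J$ contains Schubert spaces of the same types. Now apply Lemma \ref{schubert}(iii) and Lemma \ref{terminate}.
\end{proof}

We say that $E$ is \emph{close of type} $I$ if it satisfies the hypothesis of Corollary \ref{lowerbound} and $\dim E=|I|$. The corollary shows that the type is determined by $E$ and, when applied to $\sum_\a P_\a$, that $E=\sum_\a P_\a$. By Lemma \ref{schubert}(i), every compression of a close subspace is close of the same type. The close subspaces of \cite{GPP} are the Schubert spaces whose varieties are linear.

We say that $E$ is \emph{tight along} $h$ if for every decomposable $\omega\in\iota_hE$ there is $x\in V$ with $h(x)=1$ and $x\wedge\omega\in E$. We say that $E$ is \emph{tight} if this holds for every nonzero $h$.

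\begin{lemma}
\label{closetight}
Let $E=\sum_\a P_\a$ be close of type $I$. Then $X(E)=\bigcup_\a X(P_\a)$, and $E$ is tight. If $E=E_I$, then necessarily $P_\a=E_{\nabla(\a)}$.
\end{lemma}

\begin{proof}
If $E=E_I$, then $P_\a\subseteq E_{\nabla(\b)}$ for some $\b\in I$, because $X(P_\a)$ is irreducible. Lemma \ref{schubert}(iii) and the maximality of $\a$ give $\b=\a$. This proves the last assertion, and the formula for $X(E)$ in this case.

To prove the formula in general, we may assume that $F=\overline F$ and, by Lemma \ref{terminate} and induction, that the formula holds for $\sigma E=\sum_\a\sigma P_\a$. Let $\theta\in E$ be decomposable. If $\theta\in\Ext{\ell}H$, then $\theta\in\sigma E$, so $\theta\in\sigma P_\a\cap\Ext{\ell}H\subseteq P_\a$ for some $\a$. Otherwise $\theta=x\wedge\omega$ with $h(x)=1$ and $\omega\in\Ext{\ell-1}H$ decomposable. Put $T:=\{y\in H:y\wedge\omega\in E\}$. The space $(Fe+T)\wedge\omega$ defines a linear subvariety of $X(\sigma E)$, and hence lies in a single $\sigma P_\a=u_vP_\a$. Thus $(F(e-v)+T)\wedge\omega\subseteq P_\a\subseteq E$. It follows that $x-(e-v)\in T$, and so $\theta\in P_\a$.

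Finally, let $F$ and $h$ be arbitrary and let $\omega\in\iota_hE$ be decomposable. Since $\sigma E$ is close, $e\wedge\omega$ lies in some $\sigma P_\a=u_vP_\a$. Hence $(e-v)\wedge\omega\in E$.
\end{proof}

\begin{corollary}
\label{reduced}
If $E$ is close of type $I$, then the scheme $\PP(E)\cap G_{\ell,m}$ is reduced and has the same Hilbert function as $X(E_I)$.
\end{corollary}

\begin{proof}
Let $a(E)$ be the Hilbert function of the homogeneous coordinate ring of $G_{\ell,m}$ modulo the linear forms vanishing on $E$, and let $b(E)\le a(E)$ be the Hilbert function of the reduced variety $X(E)$. The quotient ring for $E_I$ is an algebra with straightening law and hence is reduced \cite[Secs.~4 and 5]{BV}. So $a(E_I)=b(E_I)$.

Write $\sigma P_\a=u_{v_\a}P_\a$ and consider the spaces $u_{-tv_\a}\sigma P_\a$ for $t\in\overline F$. For $t=0$ they are the $\sigma P_\a$. For $t\ne0$ they are the images of the $P_\a$ under the automorphism that fixes $e$ and multiplies $H$ by $t$. Their sum has dimension $|I|$ for all $t$. Lemma \ref{closetight} and the semicontinuity of rank now give $b(\sigma E)\le b(E)\le a(E)\le a(\sigma E)$. By Lemma \ref{terminate}, $a(E)=b(E)=b(E_I)$.
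\end{proof}

\section{Tight Subspaces and the Structure Theorem}
\label{sec:structure}

Our aim is to recover the Schubert spaces of $E$ from those of $\sigma E$. The argument is an induction in which both the degree and the ambient space vary, so we first show that tightness is inherited.

\begin{lemma}
\label{inherit}
Let $Q\subseteq\Ext{p+1}V$ be tight.
\begin{enumerate}
\item[{\rm (i)}] For any subspace $A$ of $V$, the subspace $Q\cap\Ext{p+1}A$ of $\Ext{p+1}A$ is tight.
\item[{\rm (ii)}] Let $p\ge1$, let $\rho\in\Ext{p-1}V$ be decomposable, and let $R$ be the span of its factors. Then $Q_\rho:=\{\theta\in\Ext{2}(V/R):\theta\wedge\rho\in Q\}$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be a nonzero linear form on $A$, let $\omega\in\iota_f(Q\cap\Ext{p+1}A)$ be decomposable, and put $T:=\{x\in V:x\wedge\omega\in Q\}$. If $f$ vanished on $T\cap A$, it would extend to a form $h$ on $V$ vanishing on $T$. Since $\omega\in\iota_hQ$, this contradicts tightness.

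(ii) Let $h$ vanish on $R$ and let $0\ne y\in\iota_hQ_\rho$. Then $y\wedge\rho$ is a decomposable element of $\iota_hQ$, so $x\wedge y\wedge\rho\in Q$ for some $x$ with $h(x)=1$.
\end{proof}

\begin{lemma}
\label{special}
If $V\ne0$ and $Q\subseteq\Ext{2}V$ is tight, then $V\wedge\iota_hQ\subseteq Q$ for some nonzero $h$.
\end{lemma}

\begin{proof}
We may assume that $Q\ne\Ext{2}V$. For $y\ne0$, put $T_y:=\{x\in V:x\wedge y\in Q\}$, so that $y\in T_y$. By tightness, for any linear form $f$ with $f(y)=0$,
\begin{equation}
\label{test}
y\in\iota_fQ\iff f(T_y)\ne0.
\end{equation}
Among the $z\neq0$ with $T_z\ne V$, choose one with $\dim T_z$ largest, and let $h\ne0$ vanish on $T_z$. Let $0\ne y\in\iota_hQ$. We must show that $T_y=V$. We have $h(y)=0$ and $h(T_y)\ne0$, so $L:=\vspan\{y,z\}$ is a two-dimensional subspace of $H$.

We claim that $T_z\subseteq T_y+L$. If not, some form $h'$ vanishes on $T_y+L$ but not on $T_z$. By \eqref{test}, the space $\iota_hQ$ contains $y$ but not $z$, while $\iota_{h'}Q$ contains $z$ but not $y$. Neither contains $y+z$, and so both $h$ and $h'$ vanish on $T_{y+z}$. On the other hand, $h+h'$ vanishes on neither $T_y$ nor $T_z$. Hence $\iota_{h+h'}Q$ contains $y$, $z$, and therefore $y+z$. This contradicts \eqref{test} and proves the claim.

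Since $h$ vanishes on $T_z+L$ but not on $T_y$, we obtain $T_z+L\subsetneq T_y+L$. Also $T_y\cap L$ and $T_z\cap L$ have the same dimension, namely $2$ if $y\wedge z\in Q$ and $1$ otherwise. Thus $\dim T_y>\dim T_z$, and $T_y=V$ by the choice of $z$.
\end{proof}

Let $Q$ be a subspace of $\Ext{p+1}V$ and let $P=A_1\wedge\dots\wedge A_p$ be a Schubert space in $\Ext{p}V$. Call a linear map $\phi:P\to(\Ext{p+1}V)/Q$ \emph{locally inner} if for each decomposable $\omega\in P$ there is $v_\omega\in V$ with $\phi(\omega)=v_\omega\wedge\omega+Q$. Call it \emph{inner} if one vector serves for all $\omega$. When no confusion can arise, we omit $Q$ from the notation for cosets.

\begin{lemma}
\label{reduction}
Suppose that $Q$ is tight, $\phi$ is locally inner, $p\ge1$ and $A_p\subseteq H$. Put $Q_0:=Q\cap\Ext{p+1}H$. Then, after subtracting an inner map, $\phi$ becomes a map $P\to(\Ext{p+1}H)/Q_0$ that is locally inner with all $v_\omega\in H$.
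\end{lemma}

\begin{proof}
We use the following fact. If $\psi,\pi:A_1\times\dots\times A_p\to Z$ are multilinear maps with $\psi(a)\in F\pi(a)$ for every $a$, then $\psi=c\pi$ for some $c\in F$. For $p=1$, the map $\psi$ vanishes on $\ker\pi$, and so it is the composite of $\pi$ with an endomorphism of the image of $\pi$. This endomorphism preserves every line, and hence is a scalar. For $p>1$, regard $\psi$ and $\pi$ as maps of $p-1$ variables with values in ${\rm Hom}(A_p,Z)$. By the case $p=1$ they again satisfy the hypothesis, and induction applies.

Now let $Z:=(\Ext{p}H)/\iota_hQ$, let $\pi:P\to Z$ be the natural map, and let $\psi:=\iota_h\circ\phi$. For decomposable $\omega\in P$ we have $\psi(\omega)=h(v_\omega)\pi(\omega)$. Hence $\psi=c\pi$ for some $c$. Subtracting the inner map $\omega\mapsto ce\wedge\omega$, we may assume that $\psi=0$. If now $h(v_\omega)\ne0$, then $\omega\in\iota_hQ$. By tightness, $x\wedge\omega\in Q$ for some $x$ with $h(x)=1$, and we can replace $v_\omega$ by $v_\omega-h(v_\omega)x\in H$. Since $P$ is spanned by decomposable vectors, $\phi$ takes its values in the subspace $(\Ext{p+1}H)/Q_0$ of $(\Ext{p+1}V)/Q$.
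\end{proof}

\begin{lemma}
\label{degreeone}
Let $p\ge1$, let $Q\subseteq\Ext{p+1}V$ be tight, and let $\rho\in\Ext{p-1}V$ be decomposable. Let $\chi:V\to(\Ext{p+1}V)/Q$ be a linear map such that $\chi(y)\in V\wedge\rho\wedge y$ for every $y\in V$. Then there is $v\in V$ with $\chi(y)=v\wedge\rho\wedge y$ for every $y\in V$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{inherit}(ii), $\chi$ vanishes on $R$ and takes values in $(\Ext{2}(V/R))/Q_\rho$, which embeds in $(\Ext{p+1}V)/Q$ through multiplication by $\rho$. So it suffices to show that if $Q\subseteq\Ext{2}V$ is tight, then every locally inner map $\phi:V\to(\Ext{2}V)/Q$ is inner. We use induction on $\dim V$, the case $\dim V\le1$ being trivial.

Take $h$ as in Lemma \ref{special}. By Lemma \ref{reduction}, Lemma \ref{inherit}(i) and the induction hypothesis, the restriction of $\phi$ to $H$ is inner. So we may assume that $\phi(H)=0$. Write $\phi(e)=v\wedge e$ with $v\in H$. Given $y\in H$, write $\phi(e+y)=v'\wedge(e+y)$ with $v'\in H$. Then
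$$
v'\wedge(e+y)-v\wedge e\in Q.
$$
Contraction gives $v-v'\in\iota_hQ$, and hence $(v-v')\wedge(e+y)\in Q$ by the choice of $h$. Adding these two elements of $Q$, we find $v\wedge y\in Q$. Thus $\phi$ agrees with multiplication by $v$ on $H$ as well as on $e$.
\end{proof}

\begin{lemma}
\label{core}
If $p\ge1$ and $Q\subseteq\Ext{p+1}V$ is tight, then so is
$$
Q^\circ:=\{\theta\in\Ext{p}V:\theta\wedge V\subseteq Q\}.
$$
\end{lemma}

\begin{proof}
Let $\rho\in\iota_hQ^\circ$ be decomposable, say $\theta=e\wedge\rho+\theta_0\in Q^\circ$ with $\theta_0\in\Ext{p}H$. Put $Q_0:=Q\cap\Ext{p+1}H$, which is tight by Lemma \ref{inherit}(i). Let $y\in H$. If $\rho\wedge y=0$, then $\theta_0\wedge y=\theta\wedge y\in Q_0$. Otherwise $\rho\wedge y=\iota_h(\theta\wedge y)$ is a decomposable element of $\iota_hQ$, so $(e+v_y)\wedge\rho\wedge y\in Q$ for some $v_y\in H$. Subtracting this from $\theta\wedge y$ gives $\theta_0\wedge y\equiv v_y\wedge\rho\wedge y\pmod{Q_0}$.

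Thus Lemma \ref{degreeone} applies to $H$, $Q_0$ and $\chi(y):=\theta_0\wedge y$. It gives a single $v\in H$ such that $(e+v)\wedge\rho\wedge y\in Q$ for all $y\in H$. The same holds trivially for $y=e+v$. Hence $(e+v)\wedge\rho\in Q^\circ$.
\end{proof}

\begin{proposition}
\label{inner}
Let $Q\subseteq\Ext{p+1}V$ be tight and let $P\subseteq\Ext{p}V$ be any Schubert space. Then every locally inner map $\phi:P\to(\Ext{p+1}V)/Q$ is inner.
\end{proposition}

\begin{proof}
We use induction on $p+\dim V$. There is nothing to prove if $p=0$. Let $p\ge1$ and $P=A_1\wedge\dots\wedge A_p$.
\smallskip

\emph{Case 1:} $A_p\ne V$.
\smallskip

Choose a hyperplane $H$ containing $A_p$, and apply Lemma \ref{reduction}, Lemma \ref{inherit}(i) and the induction hypothesis for $H$.
\smallskip

\emph{Case 2:} $A_p=V$.
\smallskip

Here $P=P'\wedge V$ with $P':=A_1\wedge\dots\wedge A_{p-1}$. By the definition of $Q^\circ$, sending $\theta$ to the map $y\mapsto\theta\wedge y$ gives an embedding
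$$
(\Ext{p}V)/Q^\circ\hookrightarrow{\rm Hom}\bigl(V,(\Ext{p+1}V)/Q\bigr).
$$
For $\rho\in P'$, let $\phi'(\rho)$ be the homomorphism $y\mapsto\phi(\rho\wedge y)$. If $\rho$ is decomposable, then by Lemma \ref{degreeone}, $\phi'(\rho)$ is the image of $v_\rho\wedge\rho$ for some $v_\rho\in V$. Such $\rho$ span $P'$, and so $\phi'$ is a locally inner map $P'\to(\Ext{p}V)/Q^\circ$. By Lemma \ref{core} and the induction hypothesis, $\phi'$ is multiplication by some $v\in V$. Then $\phi(\rho\wedge y)=v\wedge\rho\wedge y$ for all $\rho\in P'$ and $y\in V$.
\end{proof}

\begin{theorem}[Structure Theorem for Close Subspaces]
\label{structure}
Let $I$ be an ideal and let $E=E^{(0)},E^{(1)},\dots,E^{(N)}=E_I$ be subspaces of $\Ext{\ell}V$, where $E^{(t+1)}$ is a compression of $E^{(t)}$ with linear form $h_t$. Then $E$ is close if and only if $E^{(t)}$ is tight along $h_t$ for $0\le t<N$. In that case $E$ has type $I$.
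\end{theorem}

\begin{proof}
If $E$ is close, then every $E^{(t)}$ is close of the same type, and is tight by Lemma \ref{closetight}. For the converse, it suffices to show that if $E$ is tight along $h$ and $\sigma E=\sigma_{h,e}E$ is close of type $I$, then $E$ is close of type $I$.

The space $Q:=E\cap\Ext{\ell}H=\sigma E\cap\Ext{\ell}H$ is tight in $\Ext{\ell}H$, by Lemma \ref{closetight} and Lemma \ref{inherit}(i). For $\omega\in\iota_hE$, choose $\theta_0\in\Ext{\ell}H$ with $e\wedge\omega+\theta_0\in E$, and put $\phi(\omega):=\theta_0+Q$. This defines a linear map $\phi:\iota_hE\to(\Ext{\ell}H)/Q$. Tightness along $h$ says precisely that $\phi(\omega)\in H\wedge\omega$ for all decomposable $\omega\in\iota_hE$.

Let $\a$ be maximal in $I$ and let $P\subseteq\sigma E$ be a Schubert space of type $\a$. Replacing $P$ by $\sigma P$, we may assume that $P=P_0\oplus(e\wedge\iota_hP)$ with $P_0\subseteq Q$. By Lemma \ref{schubert}(ii), the subspace $\iota_hP$ of $\iota_hE$ is zero or a Schubert space. Proposition \ref{inner} gives $v\in H$ with $\phi(\omega)=v\wedge\omega$ for all $\omega\in\iota_hP$. Hence
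$$
u_vP=P_0\oplus\bigl((e+v)\wedge\iota_hP\bigr)\subseteq E.
$$
So $E$ contains a Schubert space of type $\a$ for each maximal $\a$, and $\dim E=|I|$.
\end{proof}

\begin{remark}
On monomial subspaces, the second kind of compression in Lemma \ref{terminate} is the shifting of Erd\H{o}s, Ko and Rado \cite{EKR}. For its realization as a limit of linear maps, see Woodroofe \cite{W} and the references there. Limits of this kind were applied to arbitrary subspaces of exterior powers by Bulavka, Gandini and Woodroofe \cite{BGW}, in their study of self-annihilating subspaces. Proposition \ref{inner} is akin to the algebraic reflexivity of a space of operators (cf.~\cite{L}), with the difference that only decomposable vectors are tested. Theorem \ref{structure} may also be compared with results on the rigidity of Schubert classes, such as those of Coskun \cite{C}. Those results necessarily exclude some classes, whereas here all types are allowed.
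\end{remark}

\section{Duality}
\label{sec:duality}

For $E\subseteq\Ext{\ell}V$, let $E^\perp:=\{\eta\in\Ext{m-\ell}V:E\wedge\eta=0\}$. For an ideal $I$, let $I^\vee$ consist of the complements in $\{1,\dots,m\}$ of the elements of $I(\ell,m)\setminus I$. Taking complements reverses the order, so $I^\vee$ is an ideal of $I(m-\ell,m)$, and $E_I^\perp=E_{I^\vee}$. Further,
\begin{equation}
\label{perp}
\sigma(E^\perp)=(\sigma E)^\perp.
\end{equation}
Indeed, contracting the relation $\theta\wedge\eta=0$ shows that $\iota_hE$ annihilates $E^\perp\cap\Ext{m-\ell}H$ and that $\iota_h(E^\perp)$ annihilates $E\cap\Ext{\ell}H$. As $\Ext{m}H=0$ and $e\wedge e=0$, the left side of \eqref{perp} is contained in the right side, and the dimensions agree.

\begin{lemma}
\label{dualtight}
If $E$ is close, then $E^\perp$ is tight.
\end{lemma}

\begin{proof}
Let $E=\sum_\a P_\a$ have type $I$. Let $\eta\in\iota_h(E^\perp)$ be decomposable, and let $U\subseteq H$ be the span of its $m-\ell-1$ factors. Let $\pi:\Ext{\ell}V\to\Ext{\ell}(V/U)$ be the projection. Since $\eta$ annihilates $E\cap\Ext{\ell}H$, we have $\pi(E\cap\Ext{\ell}H)=0$.

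In a basis of $V$ containing bases of $U$ and $H$, give weight $2$ to the vectors in $U$, weight $1$ to the other vectors in $H$, and weight $0$ to the remaining one. Let $\F^j\subseteq\Ext{\ell}V$ be spanned by the monomials of weight at least $j$. This filtration is independent of the basis. Its associated graded space is $\Ext{\ell}(\gr V)$, where $\gr V=U\oplus H/U\oplus V/H$, and
$$
\F^\ell=\Ext{\ell}H+U\wedge\Ext{\ell-1}V=\pi^{-1}\bigl(\Ext{\ell}(H/U)\bigr).
$$
Any two flags are spanned by subsets of a common basis. Apply this to $U\subseteq H$ and the flag of $P_\a$. In such a basis $P_\a$ is spanned by monomials, and two things follow. First, $\gr P_\a$ is a Schubert space of type $\a$. Second, $P_\a\cap\F^\ell$ is spanned by monomials that lie in $E\cap\Ext{\ell}H$ or have a factor in $U$, and so $\pi(P_\a\cap\F^\ell)=0$.

By Corollary \ref{lowerbound}, $\sum_\a\gr P_\a$ has dimension at least $|I|$, so it equals $\gr E$. Descending induction on $j$ then gives $E\cap\F^j=\sum_\a(P_\a\cap\F^j)$ for all $j$. Hence $\pi(E)\cap\Ext{\ell}(H/U)=\pi(E\cap\F^\ell)=0$. Since $\dim V/U=\ell+1$, the wedge product identifies $\Ext{\ell}(V/U)$ with the dual of $V/U$, and the line $\Ext{\ell}(H/U)$ with $Fh$. As $h\notin\pi(E)$, there is $x\in V$ with $h(x)=1$ on which $\pi(E)$ vanishes. This means that $x\wedge\eta\in E^\perp$.
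\end{proof}

\begin{theorem}
\label{duality}
A subspace $E$ of $\Ext{\ell}V$ is close of type $I$ if and only if $E^\perp$ is close of type $I^\vee$.
\end{theorem}

\begin{proof}
Suppose that $E$ is close of type $I$, and take a sequence of compressions from $E$ to $E_I$. All its terms are close. By \eqref{perp} their annihilators form a sequence of compressions from $E^\perp$ to $E_{I^\vee}$, and by Lemma \ref{dualtight} they are tight. So Theorem \ref{structure} applies. The converse follows by symmetry.
\end{proof}

\section{Extremal Sections and Minimum Weight Subcodes}
\label{sec:codes}

From now on $F=\Fq$. The cell decomposition gives $g(E_I)=w(I)$ for every ideal $I$. In the next lemma, points are grouped according to their intersection with a hyperplane. A closely related decomposition is used in \cite{DD,DDJ}.

\begin{lemma}
\label{count}
For any subspace $E$ of $\Ext{\ell}V$, we have $g(E)\le g(\sigma_{h,e}E)$, with equality if and only if $E$ is tight along $h$.
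\end{lemma}

\begin{proof}
The two sections have the same points $W$ with $W\subseteq H$. Fix an $(\ell-1)$-dimensional subspace $U$ of $H$, let $\omega$ be the wedge product of a basis of $U$, and put $T:=\{v\in H:v\wedge\omega\in E\}$. The points $W$ with $W\cap H=U$ correspond bijectively to the vectors $(e+v)\wedge\omega$ with $v\in H/U$. If $\omega\notin\iota_hE$, none of these lies in $E$ or in $\sigma E$. If $\omega\in\iota_hE$, those in $\sigma E$ are given by $v\in T/U$, whereas those in $E$ are given by a coset of $T/U$ or by the empty set. Tightness along $h$ means that the empty set never occurs.
\end{proof}

Fix an ideal $K$. The choice $K=I(\ell,m)$ gives the Grassmann variety, and $K=\nabla(\a)$ gives a Schubert variety. Call an ideal $I\subseteq K$ \emph{optimal in} $K$ if $w(I)\ge w(J)$ for all ideals $J\subseteq K$ with $|J|=|I|$. Let $w_K(s)$ be the value of $w$ on the optimal ideals of size $s$.

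\begin{theorem}
\label{main}
Let $E$ be a subspace of $E_K$ of dimension $s$. Then $g(E)\le w_K(s)$, and equality holds if and only if $E$ is close of a type $I$ that is optimal in $K$. In that case the scheme $\PP(E)\cap G_{\ell,m}$ is a reduced union of Schubert varieties defined over $\Fq$, one of type $\a$ for each maximal element $\a$ of $I$, and it has $\sum_{\b\in I}q^{j\delta(\b)}$ points over ${\mathbb F}_{q^j}$ for every $j\ge1$.
\end{theorem}

\begin{proof}
Compress $E$ to $E_I$ as in Lemma \ref{terminate}. The compressions fix $E_K$, and so $I\subseteq K$. Lemma \ref{count} gives
$$
g(E)\le w(I)\le w_K(s).
$$
By Lemma \ref{count} and Theorem \ref{structure}, the first inequality is an equality exactly when $E$ is close, and its type is then $I$. The second is an equality exactly when $I$ is optimal. The description of the scheme comes from Lemma \ref{closetight} and Corollary \ref{reduced}. Finally, $E$ remains close of type $I$ after extension of scalars, so the first inequality is an equality over every ${\mathbb F}_{q^j}$.
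\end{proof}

To translate this to codes, choose representatives $\theta_1,\dots,\theta_n$ of the $n=w(K)$ rational points of $X(E_K)$, and define
$$
\tau:\Ext{m-\ell}V\to\Fq^n\quad\text{by}\quad\tau(\eta):=(\theta_1\wedge\eta,\dots,\theta_n\wedge\eta),
$$
where $\Ext{m}V$ is identified with $\Fq$. The kernel of $\tau$ is $E_K^\perp$, and its image is a code $C_K$ of dimension $k=|K|$. For the two choices of $K$ mentioned above, this is the Grassmann code $C(\ell,m)$ or the Schubert code $C_\a(\ell,m)$. The \emph{weight} $\Vert D\Vert$ of a subcode $D$ is the number of coordinates that do not vanish identically on $D$, and $d_r(C_K)$ is the least weight of an $r$-dimensional subcode.

\begin{corollary}
\label{subcodes}
Let $1\le r\le k$. Then $d_r(C_K)=n-w_K(k-r)$. An $r$-dimensional subcode $D$ has this weight if and only if $\tau^{-1}(D)$ is close of type $I^\vee$ for some ideal $I$ of size $k-r$ that is optimal in $K$. In particular, every such $D$ is spanned by images of decomposable vectors.
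\end{corollary}

\begin{proof}
The assignment $D\mapsto E:=\tau^{-1}(D)^\perp$ is a bijection from the $r$-dimensional subcodes onto the subspaces of $E_K$ of dimension $k-r$. The $i$th coordinate vanishes on $D$ exactly when $\theta_i\in E$, and so $\Vert D\Vert=n-g(E)$. Now apply Theorems \ref{main} and \ref{duality}.
\end{proof}

For $K=\nabla(\a)$ and $r=1$, the only ideal of size $k-1$ is $K\setminus\{\a\}$. So the minimum distance of $C_\a(\ell,m)$ is $q^{\delta(\a)}$, and every minimum weight codeword is the image of a decomposable vector. The latter is the statement to which Ghorpade and Singh \cite{GS} reduced their conjecture, and which was proved in \cite{KS}. For Grassmann codes we obtain the following.

\begin{corollary}
Every subcode $D$ of $C(\ell,m)$ that attains a higher weight is spanned by minimum weight codewords. If $\tau^{-1}(D)$ has type $I^\vee$, then $D$ contains exactly $(q-1)\,w(I^\vee)$ such codewords.
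\end{corollary}

\begin{proof}
Here $\tau$ is injective, and by Nogin's theorem \cite{N} the minimum weight codewords are exactly the images of the decomposable vectors. A close subspace of type $I^\vee$ is spanned by decomposable vectors, and by Theorem \ref{structure} and Lemma \ref{count} it contains $(q-1)\,w(I^\vee)$ of them.
\end{proof}

\section{Extremal Sections of $G_{2,m}$ and $G_{3,m}$}
\label{sec:flags}

We now decide when the Schubert varieties in Theorem \ref{main} can be defined by one flag. In this section, optimality refers to $K=I(\ell,m)$. For an ideal $I$ and $1\le i<j\le m$, put
$$
I_{ij}:=\bigl\{\b\in I: i\in\b,\ j\notin\b,\ (\b\setminus\{i\})\cup\{j\}\notin I\bigr\}.
$$
We regard $I_{ij}$ as a graph in which comparable elements are adjacent, and we count the empty graph as connected.

\begin{proposition}
\label{rigid}
Every close subspace of type $I$ is a translate of $E_I$ if and only if $I_{ij}$ is connected for all $i<j$.
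\end{proposition}

\begin{proof}
Let $\a$ be maximal in $I$. The set of all $\b\le\a$ with $i\in\b$ and $j\notin\b$ is closed under joins, and replacing $i$ by $j$ preserves the order on it. Both facts are clear from the counting functions. Hence $I_{ij}\cap\nabla(\a)$ is empty or has a greatest element. It follows that a function on $I_{ij}$ is constant on every $I_{ij}\cap\nabla(\a)$ if and only if it is constant on every connected component.

Fix $i$, and take $h=e_i^*$ and $e=e_i$. Given functions $c_j:I_{ij}\to F$ for $j>i$, let $E(c)$ be the span of the vectors
\begin{equation}
\label{Ec}
e_\b+\sum_{j:\ \b\in I_{ij}}c_j(\b)\,e_j\wedge\iota_he_\b\qquad(\b\in I).
\end{equation}
The added monomials lie in $\Ext{\ell}H$ and have indices outside $I$. So $\sigma E(c)=E_I$, and $E(c)$ determines $c$. For $v=\sum_{j\ne i}b_je_j$, the vector $u_ve_\b$ agrees modulo $E_I\cap\Ext{\ell}H$ with \eqref{Ec} for $c_j(\b)=b_j$. Thus the spaces $u_vE_I$ are exactly the $E(c)$ with every $c_j$ constant.

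We claim that the close subspaces $E$ with $\sigma E=E_I$ are exactly the $E(c)$ with every $c_j$ constant on components. Such an $E(c)$ contains a space $u_{v_\a}E_{\nabla(\a)}$ for each maximal $\a$, and so it is close. Conversely, let $E=\sum_\a P_\a$ be close with $\sigma E=E_I$. By Lemma \ref{closetight}, $\sigma P_\a=E_{\nabla(\a)}$, and so $P_\a=u_{v_\a}E_{\nabla(\a)}$ for some $v_\a\in H$. For $\b\le\a$, the space $E$ therefore contains the vector \eqref{Ec} with $c_j(\b)$ equal to the $j$th coordinate of $v_\a$. These coefficients do not depend on the choice of $\a\ge\b$, since $E\cap\Ext{\ell}H\subseteq E_I$. This proves the claim.

Suppose that some $I_{ij}$ is disconnected. Then there is a close $E(c)$ with $c_j$ not constant. If it were a translate of $E_I$, then Lemma \ref{schubert}(i) would give $E(c)=u_vE_I$ for some $v$, which is impossible.

Suppose that all the $I_{ij}$ are connected, and let $E$ be close of type $I$. By Lemma \ref{terminate} and induction, we may assume that some $\sigma_{h,e}E$ is a translate of $E_I$. Apply Lemma \ref{schubert}(i) to this translate, which is fixed by $\sigma_{h,e}$. After a change of basis we then have $\sigma E=E_I$, $e=e_i$ and $h=e_i^*$ for some $i$. By the claim, $E=u_vE_I$ for some $v$.
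\end{proof}

An ideal $I$ of $I(2,m)$ is the edge set of a graph on $\{1,\dots,m\}$. Group the vertices according to their degrees, and let $m_1,\dots,m_t$ be the sizes of the groups. Let $M(I)$ be the Gaussian multinomial coefficient that counts the flags in $\Fq^m$ with successive quotients of dimensions $m_1,\dots,m_t$.

\begin{theorem}
\label{lines}
Every extremal linear section of $G_{2,m}$ is a Schubert union for a suitable flag. The number of $r$-dimensional subcodes of $C(2,m)$ of weight $d_r$ is $\sum_IM(I)$, where $I$ runs over the optimal ideals of size $\binom m2-r$.
\end{theorem}

\begin{proof}
The pairs containing a given $i$ form a chain, so every $I_{ij}$ is connected. By Theorem \ref{main} and Proposition \ref{rigid}, the extremal subspaces are the translates of the $E_I$ with $I$ optimal. Distinct types give disjoint sets of translates. The stabilizer of $E_I$ in $\GL_m(\Fq)$ contains the upper triangular matrices, so it is the parabolic subgroup generated by them and the transpositions $(j,j+1)$ that preserve $I$. Since $I$ is an ideal, every neighbour of $j+1$ other than $j$ is a neighbour of $j$. Hence the degrees are nonincreasing, and $(j,j+1)$ preserves $I$ exactly when $j$ and $j+1$ have the same degree. So the stabilizer has index $M(I)$.
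\end{proof}

For example, $I(2,5)$ has two ideals of size $5$. Their degree sequences are $(4,2,2,1,1)$ and $(3,3,2,2,0)$, and both have $w(I)=1+q+2q^2+q^3$. So the weight $d_5(C(2,5))=q^6+q^5+2q^4+q^3$, found in \cite{HJR}, is attained by exactly $2(q^2+q+1)\,|G_{2,5}(\Fq)|$ subcodes.

To show that Theorem \ref{lines} does not extend to $\ell=3$, we need an optimal ideal for which the criterion fails.

\begin{lemma}
\label{optimalexample}
There is a constant $m_0$ such that for all $m\ge m_0$ and all $q$, the ideal
$$
I:=\nabla(\b)\cup\nabla(\gamma),\quad\text{where}\quad\b:=(m-5,m-4,m-3),\quad\gamma:=(1,m-2,m),
$$
is the only optimal ideal of its size in $I(3,m)$.
\end{lemma}

\begin{proof}
We multiply $w$ by $q^6$, so that a triple $(x,y,z)$ has weight $q^{x+y+z}$. All estimates below are for $m\to\infty$ and are uniform in $q\ge2$. Put $\kappa:=q/(q-1)$. The set $I\setminus\nabla(\b)$ consists of the triples $(1,y,z)$ with $z\ge m-2$ and $y\le m-2$. It has $3m-10$ elements and total weight
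\begin{equation}
\label{target}
\kappa\bigl(q^{2m-4}+q^{2m-2}+q^{2m-1}\bigr)-o(q^{2m-1}).
\end{equation}
Let $J$ be an optimal ideal with $|J|=|I|$, and put $J':=J\setminus\nabla(\b)$. If $(x,y,z)\in J'$, then $J'$ contains all triples $(x',y',z)$ with $x'\le x$ and $x'<y'\le y$. Hence
\begin{equation}
\label{cost}
x^2\le xy\le2|J'|\qquad\text{for all }(x,y,z)\in J'.
\end{equation}

We first show that $\b\in J$. The ideal $I$ contains $\b$ and all triples with $z\le m-4$. So the triples of $J$ with $z\ge m-3$ have total weight at least $q^{3m-12}$. There are $O(t^2)$ triples with sum $3m-t$, and therefore $J$ contains a triple $(x_0,y_0,z_0)$ with $z_0\ge m-3$ and $x_0\ge m-O(1)$. Every triple of $\nabla(\b)$ with $y\le x_0$ lies below it. Thus $|\nabla(\b)\setminus J|=O(m)$, and consequently $|J'|=O(m)$. By \eqref{cost}, the weight of $J'$ is at most $q^{2m+O(\sqrt m)}$, which is less than the weight of $\b$. If $\b\notin J$, we would get $w(J)<w(\nabla(\b))$. So $\b\in J$ and $|J'|=3m-10$.

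Next, call a pair $(x,z)$ \emph{long} if $(x,y,z)\in J'$ for some $y\ge0.9m$. By \eqref{cost}, the triples of $J'$ with $y<0.9m$ have total weight $o(q^{2m-1})$. Also by \eqref{cost}, a long pair has $x\le6$, and so it accounts for at least $0.9m-6$ triples of $J'$. Hence there are at most three long pairs. They form a set closed downwards in the range $x\ge1$, $z\ge m-2$. So they are among
$$
(1,m-2),\quad(2,m-2),\quad(3,m-2),\quad(1,m-1),\quad(1,m),
$$
and the first of these is long if any is. Suppose that $\gamma\notin J$. Then the triples of $J'$ belonging to these five pairs have sums at most $2m-4$, $2m-3$, $2m-2$, $2m-2$ and $2m-2$, respectively. The weight of $J'$ is therefore at most $\kappa(q^{2m-4}+2q^{2m-2})+o(q^{2m-1})$. This falls short of \eqref{target} by $(1-o(1))q^{2m-1}$, contrary to optimality. Thus $\gamma\in J$, and $J=I$.
\end{proof}

\begin{theorem}
\label{planes}
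For all $m\ge m_0$ and all $q$, there is an extremal linear section of $G_{3,m}$ that is not a Schubert union for any flag.
\end{theorem}

\begin{proof}
For the ideal $I$ of Lemma \ref{optimalexample}, we have
$$
I_{m-3,\,m-1}=\{(x,y,m-3):2\le x<y<m-3\}\cup\{(1,m-3,m)\}.
$$
The last triple is comparable to none of the others. By Proposition \ref{rigid}, some close subspace of type $I$ is not a translate of $E_I$, and hence is not a translate of any $E_J$. It is extremal by Theorem \ref{main}.
\end{proof}

Explicitly, take subspaces $A$ and $B$ of $V$ of dimensions $m-3$ and $m-2$ with $\dim A\cap B=m-4$, and a one-dimensional subspace $L$ of $A\cap B$. The Schubert spaces $\Ext{3}A$ and $L\wedge B\wedge V$ have types $\b$ and $\gamma$, and they meet in $L\wedge\Ext{2}A$. Their sum thus has dimension $|I|$ and is extremal, although $A\not\subseteq B$.

\begin{remark}
Theorem \ref{main} describes the extremal sections in terms of the optimal ideals, but it does not list these ideals in closed form. That is a finite problem about the poset $I(\ell,m)$, and we have not solved it in general. For $\ell=2$ and large $q$, one of two explicit ideals, the initial segments of the lexicographic and colexicographic orders, is always optimal \cite{GJPP}. The ideal in Lemma \ref{optimalexample} is of neither kind, so the answer for $\ell\ge3$ must take a different form. It would be interesting to know whether the number of maximal elements of an optimal ideal, and hence the number of components of an extremal section, is bounded by a polynomial in $\min\{\ell,m-\ell\}$.
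\end{remark}

\begin{thebibliography}{99}

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{BGW} D. Bulavka, F. Gandini and R. Woodroofe, A Hilton--Milner theorem for exterior algebras, arXiv:2406.17857.

\bibitem{C} I. Coskun, Rigid and non-smoothable Schubert classes, \emph{J. Differential Geom.} 87 (2011), 493--514.

\bibitem{DD} M. Datta and T. Dutta, The second minimum weight of Grassmann codes, arXiv:2508.18844.

\bibitem{DDJ} M. Datta, T. Dutta and T. Johnsen, Towards the characterization of minimum weight codewords of Schubert codes, arXiv:2603.14247.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) 12 (1961), 313--320.

\bibitem{GJPP} S. R. Ghorpade, T. Johnsen, A. R. Patil and H. K. Pillai, Higher weights of Grassmann codes in terms of properties of Schubert unions, arXiv:1105.0087.

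\bibitem{GL} S. R. Ghorpade and G. Lachaud, Higher weights of Grassmann codes, in: \emph{Coding Theory, Cryptography and Related Areas (Guanajuato, 1998)}, Springer, 2000, 122--131.

\bibitem{GPP} S. R. Ghorpade, A. R. Patil and H. K. Pillai, Decomposable subspaces, linear sections of Grassmann varieties, and higher weights of Grassmann codes, \emph{Finite Fields Appl.} 15 (2009), 54--68.

\bibitem{GS} S. R. Ghorpade and P. Singh, Minimum distance and the minimum weight codewords of Schubert codes, \emph{Finite Fields Appl.} 49 (2018), 1--28.

\bibitem{HJR} J. P. Hansen, T. Johnsen and K. Ranestad, Schubert unions in Grassmann varieties, \emph{Finite Fields Appl.} 13 (2007), 738--750.

\bibitem{KS} M. Khaneja and P. Singh, Minimum Schubert codewords and second-minimum Grassmann codewords, arXiv:2609.04916.

\bibitem{L} D. R. Larson, Reflexivity, algebraic reflexivity and linear interpolation, \emph{Amer. J. Math.} 110 (1988), 283--299.

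\bibitem{N} D. Yu. Nogin, Codes associated to Grassmannians, in: \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, 145--154.

\bibitem{W} R. Woodroofe, An algebraic groups perspective on Erd\H{o}s--Ko--Rado, arXiv:2007.03707.

\bibitem{X} X. Xiang, On the minimum distance conjecture for Schubert codes, \emph{IEEE Trans. Inform. Theory} 54 (2008), 486--488.

\bibitem{Shift} \emph{A shifting technique for vector spaces}, preprint, arXiv:2612.33362.

\end{thebibliography}

\end{document}
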